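\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{itheorem}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\def\AA{{\mathbf A}}
\def\FF{{\mathbf F}}
\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Definable sets, Frobenius and $p$-adic Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{}
Let $p$ be a prime number, let $W = W(\bar\FF_p)$ be the ring of Witt vectors and let $\sigma$ be its Frobenius automorphism. Consider the set $X \subset W^m$ of solutions of a system
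$$
f_i(x, \sigma x, \ldots, \sigma^r x) = 0, \qquad 1 \leq i \leq s,
$$
where the $f_i$ are polynomials or restricted power series over $W$. Write $N_n$ for the number of classes modulo $p^{n+1}$ which meet $X$. When these numbers are finite, we may form the Poincar\'e series
\begin{equation}\label{series}
P(T) := \sum_{n \in \NN} N_n T^n .
\end{equation}

If the equations $\sigma x_j = x_j$ are part of the system, then $X$ lies in $\ZZ_p^m$ and $P(T)$ is the series introduced by Serre \cite{S}. It is rational, by theorems of Denef \cite{D} and of Denef and van den Dries \cite{DvdD}. In general $X$ lies in no $p$-adic field. For instance, the solutions of $\sigma x = x + x^2$ in $pW$ form a Cantor set with $N_n = p^n$. Only finitely many of them belong to a given finite extension of $\QQ_p$, since these are fixed points of an iterate of $x + x^2$.

Our first result is that rationality holds for all such systems. More generally, call a subset of $W^m$ \emph{definable} if it is given by a first order formula involving the ring operations, $\sigma$, restricted power series over $W$ and constants from $W$. This covers the arithmetic differential equations of Buium \cite{B}, which are written in terms of $\delta x = (\sigma x - x^p)/p$.

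\begin{itheorem}\label{A}
Let $p$ be any prime and let $X$ be a definable subset of $W^m$ such that all the $N_n$ are finite. Then $P(T)$ is the quotient of a polynomial in $\QQ[T]$ by a product of factors $1 - p^aT^b$, with $a \in \ZZ$ and $b \geq 1$.
\end{itheorem}

\subsection{}
Now let the field vary. For a non-archimedean local field $L$ with residue field $\FF_q$, let $\breve L$ be the completion of its maximal unramified extension, and let $\sigma$ be the Frobenius of $\breve L$ over $L$. A formula $\varphi$ in the language of valued fields with an automorphism, with coefficients in $\ZZ$ and $m$ free variables, defines a subset of $\cO_{\breve L}^m$. Reducing it modulo the $(n+1)$-st power of the maximal ideal, we get numbers $N_{n,L}$ and a series $P_L(T)$.

For formulas interpreted in $L$ itself, Denef and Loeser \cite{DL} expressed such series through numbers of points of varieties over $\FF_q$. Here varieties are replaced by correspondences. By a \emph{correspondence} we mean an affine scheme $C$ of finite type over $\ZZ$ with two morphisms $\alpha, \beta : C \to \AA^k_{\ZZ}$. We set
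$$
\Fix_q(C) := \bigl\{ z \in C(\bar\FF_q) \bigm| \beta(z) = \alpha(z)^q \bigr\},
$$
the power being taken coordinatewise.

\begin{itheorem}\label{B}
Given $\varphi$, there exist an integer $M$, finitely many correspondences $C_i$, and rational functions $R_i(U,T)$ over $\QQ$ with the following property. If $L$ has residue characteristic $> M$ and all the $N_{n,L}$ are finite, then the sets $\Fix_q(C_i)$ are finite and
$$
P_L(T) = \sum_i \card \Fix_q(C_i) \, R_i(q,T).
$$
The denominators of the $R_i$ are products of powers of $U$ and of factors $1 - U^aT^b$. Moreover, in residue characteristic $> M$, the numbers $N_{n,L} \in \NN \cup \{\infty\}$ depend on $L$ only through $q$.
\end{itheorem}

In particular the degrees of the numerator and denominator of $P_L(T)$ are bounded for these $L$, and for large $p$ the rings $W(\bar\FF_p)$ and $\bar\FF_p[[t]]$ give the same series. When the reductions are infinite, their dimensions satisfy a similar statement (Proposition \ref{dim}).

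\subsection{}
Denef's theorem was made uniform in $p$ by Pas \cite{P} and Macintyre \cite{M}. It was made motivic in \cite{DL}, and with parameters in \cite{CL}. It was extended to definable equivalence relations in \cite{HMR} and \cite{N}, and integration is now available in Hensel minimal fields \cite{SV}. In all these settings an infinite definable subset of the line contains a ball. This fails in the presence of $\sigma$, as the example above shows. Besides, $\breve L$ is not locally compact and has no Haar measure.

The model theory of $(W, \sigma)$ is due to B\'elair, Macintyre and Scanlon \cite{BMS}. It was developed further by Azgin and van den Dries \cite{AvdD}, and by Rideau \cite{R} in the analytic case. We use their quantifier elimination theorems. To our knowledge, the rationality of \eqref{series} was not previously known, even for polynomial systems.

\subsection{}
In the cell decompositions of Cohen \cite{C} and Denef \cite{D2}, a point of the line is located by its position with respect to finitely many centers. We take as centers the solutions of certain difference equations. There is then a Cantor set of equally good centers near a given ball, with no evident way of selecting one. We therefore average over all of them, using Hausdorff measure. This turns a sum over balls into an integral over the solutions of a difference equation. That integral is again a sum over balls, and the centers needed to compute it satisfy equations of smaller order. So the process stops, and what remains is a sum over the value group and the residue rings.

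\subsection{}
Two questions are left open. We prove nothing about $\FF_q((t))$ when $p \leq M$, where the rationality of Serre's series is unknown even without $\sigma$. Also, Theorem \ref{B} extends the numerical content of \cite{DL}, but we do not attach a canonical Chow motive to $\varphi$.

\subsection{}
Section \ref{prel} fixes the language and states the results we quote. The centers are constructed in section \ref{centers}. In section \ref{integ} we show that constructible functions can be integrated along difference equations. Theorems \ref{A} and \ref{B} are deduced in section \ref{rat}. In section \ref{ex} we compute an example, in which the series obtained in \cite{DL} for a branch of a plane curve arises from a subset of the line.

\section{Preliminaries}\label{prel}

\subsection{}
We write $K = \breve L$, with valuation ring $\cO$ and valuation $\ord$ onto $\ZZ \cup \{\infty\}$. We fix a uniformizer $\varpi$ of $L$, so that $\sigma \varpi = \varpi$. For $\ell \geq 1$ we set $\cO_\ell = \cO/\varpi^\ell \cO$. For $x \neq 0$ we set
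$$
\ac_\ell x = \varpi^{-\ord x} x \bmod \varpi^\ell, \qquad
\rv_\ell x = (\ord x, \ac_\ell x),
$$
and we put $\ac_\ell 0 = 0$ and $\rv_\ell 0 = (0,0)$. The order of a vector is the least order of its coordinates.

A \emph{ball of radius} $\gamma \in \ZZ$ is a set $B = x + \varpi^\gamma \cO$. There are only countably many balls. For $j \geq 0$, we denote by $B^{(j)}$ the ball of radius $\gamma - j$ containing $B$. We write
$$
\nabla_k x = (x, \sigma x, \ldots, \sigma^{k-1} x), \qquad
\nabla_k B = B \times \sigma B \times \cdots \times \sigma^{k-1} B .
$$
Thus $\nabla_k B$ is a full cube in $K^k$, and it is a point when $k = 0$.

\subsection{The two settings}
Our language has a sort for $K$, a sort for $\ZZ$ with the Presburger language, and sorts for the rings $\cO_\ell$ with their projections. It has symbols for $\ord$, for the $\ac_\ell$, and for $\sigma$ on $K$ and on the $\cO_\ell$. We treat two settings at once.
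\begin{enumerate}
\item[(I)] Here $L = \QQ_p$ is fixed and $\varpi = q = p$. We add a constant for each element of $K$, and a function symbol for each restricted power series over $W$, extended by zero outside the unit polydisc.
\item[(II)] Here $(L, \varpi)$ runs over all local fields of residue characteristic $> M$. We add no symbols, and we keep only the residue sort $\cO_1$. A definable set or function is given by one formula for all $L$. The bound $M$ may be increased finitely many times in the course of a proof.
\end{enumerate}
An \emph{auxiliary set} is a finite product of copies of $\ZZ$ and of residue sorts. It is countable. A definable set or function is \emph{ordinary} if it can be defined without $\sigma$.

If $f$ is an ordinary function, so is $f^\sigma = \sigma \circ f \circ \sigma^{-1}$, where $\sigma$ acts trivially on $\ZZ$. Indeed, it suffices to apply $\sigma$ to the constants and power series in a formula for $f$.

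\subsection{Quantifier elimination}
In setting (I) the next theorem is due to Rideau \cite{R}, and to \cite{BMS} when no power series occur. In setting (II) it follows by compactness from the case of residue characteristic zero, proved in \cite{BMS} and \cite{AvdD}.

\begin{theorem}\label{QE}
Every formula with free valued field variables $z$ is equivalent to a boolean combination of formulas of the following two kinds:
\begin{enumerate}
\item Presburger formulas in the integer variables and the $\ord t_i$;
\item formulas of the residue rings with $\sigma$, in the residue variables and the $\ac_\ell t_i$.
\end{enumerate}
Here $t_i = t_i(z, \sigma z, \ldots, \sigma^r z)$. In setting {\rm (I)} the $t_i$ are composed of constants, field operations and restricted power series. In setting {\rm (II)} they are polynomials over $\ZZ$.
\end{theorem}

In particular, definable subsets of $K$ are Borel sets.

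\subsection{Ordinary sets}
A \emph{label} on $K^n$ is an ordinary subset $S$ of $K^n \times A$, with $A$ auxiliary, regarded as the function $u \mapsto S_u \subset A$. Thus it makes sense to say that a label is constant on a subset of $K^n$. An ordinary map to an auxiliary set is a label. Finitely many labels can be merged into one by taking their disjoint union, and we then say that the new label \emph{records} the old ones. If $S$ is a label on $K^b \times K^r$ and $a \in K^b$, we write $S_a$ for its restriction to $\{a\} \times K^r$.

We need two standard properties of Hensel minimal fields. The first is preparation by finite sets, which we combine with the definable injection of finite sets into auxiliary sets. The second is the Jacobian property. See \cite{CHR} for residue characteristic zero, which gives setting (II) by compactness, and \cite{CHRV} for mixed characteristic. For analytic structures both papers rest on \cite{CLi}.

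\begin{theorem}\label{HM}
\begin{enumerate}
\item Let $S$ be a label on $K^n \times K$. There exist an integer $\ell \geq 1$, a label $E \subset K^n \times A$ whose fibers are finite of bounded cardinality, and an ordinary function $f : K^n \times A \to K$, such that $S_{u,z}$ depends only on $u$ and on the family
$$
\bigl(\rv_\ell (z - f(u,\eta))\bigr)_{\eta \in E_u}.
$$
\item Let $g_v : K \to K$ be an ordinary family of functions, with parameters $v$ of any sorts. There exist an integer $s \geq 0$ and an ordinary family of finite sets $C_v \subset K$ with the following property. If $B$ is a ball and $B^{(s)} \cap C_v = \emptyset$, then
$$
\rv_1 \frac{g_v(z) - g_v(z')}{z - z'}
$$
is independent of the choice of $z \neq z'$ in $B$.
\end{enumerate}
In setting {\rm (II)} one may take $\ell = 1$ and $s = 0$.
\end{theorem}

We call the common value in (2) the \emph{slope} of $g_v$ at the points of $B$. It is defined at every point outside $C_v$.

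\section{Difference equations as centers}\label{centers}

\subsection{Regular equations}
An \emph{equation of order} $k \geq 0$ is an equation $\sigma^k x = f(\nabla_k x)$, with $f : K^k \to K$. Put $h(u) = u_k - f(u_0, \ldots, u_{k-1})$. We say the equation is \emph{regular} on a ball $B$ if there are $b_0, \ldots, b_k$ in $K$, with $b_k = 1$, such that
\begin{equation}\label{reg}
\ord \Bigl( h(u) - h(u') - \sum_{i=0}^k b_i (u_i - u'_i) \Bigr) > \lambda + \ord (u - u')
\end{equation}
for all $u \neq u'$ in $\nabla_{k+1} B$, where $\lambda = \min_i \ord b_i$.

Taking $u - u'$ along the coordinate axes, one sees that $\lambda$ and the set $\{ i \mid \ord b_i = \lambda \}$ do not depend on the choice of the $b_i$. The difference between the largest and the smallest element of this set is the \emph{width} of the equation on $B$. A regular equation stays regular on smaller balls, with the same $\lambda$ and the same width. In a definable family, regularity of a given width is a definable condition.

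For $d \in \NN$, let $\mu_d$ be the $d$-dimensional Hausdorff measure on $K$, a ball of radius $\gamma$ having diameter $q^{-\gamma}$. The following is a quantitative form of the difference Hensel lemma of \cite{BMS}.

\begin{lem}\label{hensel}
Consider an equation which is regular of width $d$ on a ball $B$ of radius $\gamma$, and let $Z$ be its set of solutions in $B$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The set $Z$ is empty, and $\rv_\ell h$ is constant on $\nabla_{k+1} B'$ for every $\ell \geq 1$ and every ball $B' \subset B$ of radius $\gamma + \ell - 1$.
\item[(b)] For every $n \geq \gamma$, exactly $q^{d(n-\gamma)}$ balls of radius $n$ meet $Z$. We have $\mu_d(Z) = q^{-d\gamma}$, while $\mu_{d'}(Z) = 0$ for $d' > d$ and $\mu_{d'}(Z) = \infty$ for $d' < d$.
\end{enumerate}
Case {\rm (b)} occurs if and only if $\ord h \geq \lambda + \gamma$ at some point of $\nabla_{k+1} B$.
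\end{lem}

\begin{proof}
By \eqref{reg} we have $\ord(h(u) - h(u')) \geq \lambda + \ord(u - u')$. If $\ord h < \lambda + \gamma$ at some point of the cube, this gives (a).

Otherwise $\ord h \geq \lambda + \gamma$ on the whole cube. Fix $x$ in $B$. For $z \in \cO$ with residue $\bar z$, the residue of $\varpi^{-\lambda - \gamma} h(\nabla_{k+1}(x + \varpi^\gamma z))$ is
$$
c + \sum_i \overline{\varpi^{-\lambda} b_i} \; \bar z^{\,q^i},
$$
with $c$ independent of $z$. This polynomial has exactly $q^d$ distinct roots in $\bar\FF_q$. So exactly $q^d$ balls of radius $\gamma + 1$ in $B$ have $\ord h \geq \lambda + \gamma + 1$ on their cubes, and the others contain no solution.

Iterating, we obtain a tree of balls with constant branching $q^d$. Since $K$ is complete, $Z$ is its set of ends. The uniform probability measure on $Z$ gives mass $q^{-d(n-\gamma)}$ to each ball of radius $n \geq \gamma$ meeting $Z$. Hence any cover of $Z$ by balls of radii $n_i \geq \gamma$ satisfies $\sum q^{-dn_i} \geq q^{-d\gamma}$. Equality holds for the cover by one level of the tree. This gives $\mu_d(Z)$, and the values for $d' \neq d$ follow.
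\end{proof}

\begin{lem}\label{jac}
Let $f : K^b \times K^k \times A \to K$ be ordinary, with $A$ auxiliary. There exist a label $J$ on $K^b \times K^k$ and an integer $s \geq 0$ with the following property. If $J_a$ is constant on $\nabla_k B^{(s)}$, then the equation $\sigma^k x = f(a, \nabla_k x, \eta)$ is regular on $B$ for every $\eta \in A$. In setting {\rm (II)} one may take $s = 0$.
\end{lem}

\begin{proof}
For each $i < k$, apply Theorem \ref{HM} (2) to $f$ as a function of $u_i$, and take for $s$ the largest of the resulting integers. Let $J$ record, for each $i$ and $\eta$, whether $u_i$ lies in the corresponding finite set, and the slope if it does not.

Suppose $J_a$ is constant on $\nabla_k B^{(s)}$. Since $u_i$ runs through an infinite set on each coordinate line of this cube, it never lies in the finite set. So there are $c_i \in K$ such that
$$
f(a,u,\eta) - f(a,u',\eta) \in c_i (u_i - u'_i)(1 + \varpi \cO)
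$$
whenever $u, u' \in \nabla_k B$ differ only in the $i$-th coordinate. Changing one coordinate at a time, we obtain \eqref{reg} with $b_i = -c_i$.
\end{proof}

\subsection{Existence of centers}
A \emph{center of order} $k$ over $K^b$ is a pair $(f,E)$, where $f : K^b \times K^k \times A \to K$ is ordinary and $E \subset K^b \times K^k \times A$ is a label with finite fibers of bounded cardinality. We set
$$
Z(f,a,\eta) := \bigl\{ x \in K \bigm| \sigma^k x = f(a, \nabla_k x, \eta) \bigr\}.
$$

\begin{prop}\label{center}
Let $S$ be a label on $K^b \times K^r$. There exist finitely many centers $(f,E)$ of orders $k < r$, and an integer $e \geq 0$, such that the following holds for every $a \in K^b$.
\begin{enumerate}
\item Suppose $x$ lies in none of the sets $Z(f,a,\eta)$ with $\eta \in E_{a, \nabla_k x}$. Then $S_a$ is constant on $\nabla_r B$ for some ball $B$ containing $x$.
\item Suppose $S_a$ is not constant on $\nabla_r B$. Then there are a center $(f,E)$ in the list, an integer $0 \leq j \leq e$, and an element $\eta$ lying in $E_{a,u}$ for all $u \in \nabla_k B^{(j)}$, such that the equation of $Z(f,a,\eta)$ is regular on $B^{(j)}$ and has a solution there.
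\end{enumerate}
In setting {\rm (II)} one may take $e = 0$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r = 0$ being trivial. Let $S$ be a label on $K^b \times K^r \times K$. Theorem \ref{HM} (1) provides an integer $\ell$ and a center $(f,E)$ of order $r$. Put $h_\eta(u,z) = z - f(a,u,\eta)$. Lemma \ref{jac}, applied to $f$, provides $J$ and $s$.

Let $S'$ be a label on $K^b \times K^r$ which records $E$, $J$, and the set of all tuples
$$
\bigl( \eta_1, \rv_\ell h_{\eta_1}(u,z), \ldots, \eta_t, \rv_\ell h_{\eta_t}(u,z), w \bigr),
$$
where $\eta_1, \ldots, \eta_t$ enumerate $E_{a,u}$, $z$ runs over $K$, and $w \in S_{a,u,z}$. This is a label because $t$ is bounded. By Theorem \ref{HM} (1), $S_{a,u,z}$ is determined by $S'_{a,u}$ and the family $(\rv_\ell h_\eta(u,z))_{\eta \in E_{a,u}}$. Our list consists of $(f,E)$ and of the centers attached to $S'$ by induction.

Suppose $S'_a$ is constant on $\nabla_r B^{(\ell - 1 + s)}$. Then $E_a$ takes a constant value $E_0$ there, and the equations of the sets $Z(f,a,\eta)$ are regular on $B^{(\ell - 1)}$. If none of the sets $Z(f,a,\eta)$, $\eta \in E_0$, meets $B^{(\ell-1)}$, then by Lemma \ref{hensel} the corresponding functions $\rv_\ell h_\eta$ are constant on $\nabla_{r+1} B$. Hence so is $S_a$.

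This proves (2), with $j = \ell - 1$, when $S'_a$ is constant on $\nabla_r B^{(\ell-1+s)}$. When it is not, we apply the induction hypothesis to the ball $B^{(\ell-1+s)}$. Thus $e$ increases by $\ell - 1 + s$.

For (1), the induction hypothesis shows that $S'_a$ is constant on $\nabla_r B^{(\ell-1+s)}$ for all small balls $B$ containing $x$. The finitely many functions $h_\eta$, $\eta \in E_0$, are continuous near $\nabla_{r+1} x$ by \eqref{reg}, and they do not vanish at that point. So the argument above applies once $B$ is small enough.
\end{proof}

\section{Integration along difference equations}\label{integ}

\subsection{Constructible functions}
Let $Y$ be a definable set. A function $Y \to [0, \infty]$ is \emph{constructible} if it is a finite linear combination, with positive rational coefficients, of functions
\begin{equation}\label{cons}
y \longmapsto \sum_{(n,w) \in \Lambda_y} q^n ,
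\end{equation}
where $\Lambda \subset Y \times \ZZ \times A$ is definable and $A$ is auxiliary. This is a positive variant of the notion in \cite{CL}. We allow the value $\infty$, and we set $0 \cdot \infty = 0$.

The constant $\infty$, characteristic functions of definable sets, and the functions $q^\alpha$ with $\alpha : Y \to \ZZ$ definable are constructible. It follows from the definition that constructible functions are stable under sums, products, pull-back by definable maps, and summation over auxiliary variables. By Theorem \ref{QE} they are Borel functions of each valued field variable.

\begin{theorem}\label{main}
Let $f : K^b \times K^k \times A \to K$ be ordinary, let $a : Y \to K^b$ and $\eta : Y \to A$ be definable, and put $Z_y = Z(f, a(y), \eta(y))$. For every constructible function $\phi$ on $Y \times K$ and every $d \in \NN$, the function
$$
y \longmapsto \int_{Z_y} \phi(y,x) \, d\mu_d(x)
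$$
is constructible.
\end{theorem}

We prove this in \ref{proof} by induction on $k$, with the help of the next lemma.

\subsection{Averaging over centers}
For $j \geq 1$, $c \in K$, $\gamma \in \ZZ$ and $\xi \in \cO_j$, put
$$
B_j(c,\gamma,\xi) := c + \varpi^{\gamma - j} \xi + \varpi^\gamma \cO .
$$
Membership of $x$ in this ball can be expressed through $\ord(x-c)$ and $\ac_j(x-c)$, so these balls form a definable family. As $\xi$ varies, we obtain exactly once each ball $B$ of radius $\gamma$ with $c \in B^{(j)}$.

A function $\Phi(y,B) \in [0,\infty]$ of a point $y \in Y$ and a ball $B$ will be called constructible if $\Phi(y, B_j(c,\gamma,\xi))$ is a constructible function of $(y,c,\gamma,\xi)$ for each $j$. In setting (II) only $j = 1$ is considered.

\begin{lem}\label{sum}
Assume Theorem \ref{main} holds for all $k < r$. Let $S$ be a label on $K^b \times K^r$, let $a : Y \to K^b$ be definable, and let $i \geq 1$, with $i = 1$ in setting {\rm (II)}. Let $\Phi(y,B)$ be a constructible function which vanishes whenever $S_{a(y)}$ is constant on $\nabla_r B^{(i)}$. Then
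$$
y \longmapsto \sum_B \Phi(y,B)
$$
is constructible, the sum being over all balls.
\end{lem}

\begin{proof}
Apply Proposition \ref{center} to $S$. Consider the finitely many triples $\tau = ((f,E), j, d)$, where $(f,E)$ is one of the centers, of order $k$ say, $i \leq j \leq i + e$, and $0 \leq d \leq k$. Fix an ordering of these triples.

Given $y$ and $B$, let $\Theta_\tau(y,B)$ be the set of all $\eta$ satisfying the following two conditions:
\begin{enumerate}
\item[(i)] $\eta$ lies in $E_{a(y),u}$ for every $u \in \nabla_k B^{(j)}$;
\item[(ii)] the equation of $Z(f,a(y),\eta)$ is regular of width $d$ on $B^{(j)}$ and has a solution there.
\end{enumerate}
These sets form a definable family and have bounded cardinality. We say that $(y,B)$ has \emph{type} $\tau$ if $\tau$ is the first triple with $\Theta_\tau(y,B) \neq \emptyset$. By Proposition \ref{center} (2), applied to $B^{(i)}$, every pair with $\Phi(y,B) \neq 0$ has a type.

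Let $(y,B)$ have type $\tau$, and let $\gamma$ be the radius of $B$. By Lemma \ref{hensel},
$$
1 = \sum_{\eta \in \Theta_\tau(y,B)} \frac{q^{d(\gamma - j)}}{\card \Theta_\tau(y,B)} \;
\mu_d \bigl( Z(f,a(y),\eta) \cap B^{(j)} \bigr).
$$
We multiply this by $\Phi(y,B)$ and sum over the countably many balls. By monotone convergence,
\begin{equation}\label{average}
\sum_B \Phi(y,B) = \sum_\tau \sum_\eta \int_{Z(f,a(y),\eta)} \psi_\tau(y,\eta,c) \, d\mu_d(c),
\end{equation}
where
$$
\psi_\tau(y,\eta,c) = \sum_{(\gamma,\xi)} \frac{q^{d(\gamma-j)}}{\card \Theta_\tau(y,B)} \, \Phi(y,B),
\qquad B = B_j(c,\gamma,\xi).
$$
The last sum is over those $(\gamma,\xi) \in \ZZ \times \cO_j$ for which $(y,B)$ has type $\tau$ and $\eta \in \Theta_\tau(y,B)$.

The denominator takes finitely many values, each on a definable set, so $\psi_\tau$ is constructible. Since $k < r$, the integrals in \eqref{average} are constructible functions of $(y,\eta)$. Summing over the auxiliary variable $\eta$ finishes the proof.
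\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
If $k = 0$, then $Z_y$ is a single point, depending definably on $y$. The integral is the value of $\phi$ at that point if $d = 0$, and is zero otherwise. Now let $k \geq 1$ and assume the theorem for smaller orders.

We first remove the higher iterates of $\sigma$. By Theorem \ref{QE}, the sets $\Lambda_{y,x}$ which present $\phi$ as in \eqref{cons} depend only on $y$ and on finitely many values $\rv_\ell t_i(a'(y), \nabla_n x)$, with $t_i$ ordinary and $a'$ definable. For $x$ in $Z_y$ and $j \geq 0$ we have
$$
\sigma^{k+j} x = f^{\sigma^j} \bigl( \sigma^j a(y), \sigma^j x, \ldots, \sigma^{j+k-1} x, \sigma^j \eta(y) \bigr).
$$
Enlarge the tuple $a(y)$ so that it contains $a'(y)$ and the necessary conjugates of $a(y)$. By successive substitution we find an ordinary function $g$ and a definable auxiliary tuple $\eta'(y)$ such that
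$$
\nabla_n x = g(a(y), \nabla_k x, \eta'(y)) \qquad \text{for } x \in Z_y .
$$

Let $S$ be a label, in the variables $a$ and $u = (u_0, \ldots, u_{k-1})$, which records
\begin{enumerate}
\item[(i)] the graphs of the maps $\eta' \mapsto \rv_\ell t_i(a', g(a,u,\eta'))$;
\item[(ii)] the label $J$ attached to $f$ by Lemma \ref{jac}, with its integer $s$;
\item[(iii)] the value $\rv_1 u_0$.
\end{enumerate}
By (i), for $x$ in $Z_y$ the sets $\Lambda_{y,x}$ depend only on $y$ and $S_{a(y), \nabla_k x}$. Call a ball $B$ \emph{good} for $y$ if $S_{a(y)}$ is constant on $\nabla_k B$. Let $Z_y^0$ be the set of points of $Z_y$ which lie in a good ball, and let $Z_y^1$ be its complement in $Z_y$.

Consider $Z_y^1$ first. Proposition \ref{center} attaches to $S$ a list of centers $(f',E')$ of orders $k' < k$. By part (1) of that proposition, for each $x \in Z^1_y$ there is a first center in the list for which
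$$
\Theta(y,x) = \bigl\{ \theta \in E'_{a(y), \nabla_{k'} x} \bigm| x \in Z(f', a(y), \theta) \bigr\}
$$
is not empty. Put $\phi_{f'}(y,\theta,x) = \phi(y,x)/\card \Theta(y,x)$ if $x \in Z_y^1$, if $(f',E')$ is that first center, and if $\theta \in \Theta(y,x)$. Put $\phi_{f'} = 0$ otherwise. These functions are constructible, and
$$
\int_{Z_y^1} \phi \, d\mu_d = \sum_{(f',E')} \sum_\theta \int_{Z(f',a(y),\theta)} \phi_{f'}(y,\theta,x) \, d\mu_d(x).
$$
The right hand side is constructible by induction.

Now consider $Z_y^0$. By (iii), each good ball lies in a maximal one. Let $\cB_y$ be the set of balls $B$ which meet $Z_y$ and for which $B^{(s)}$ is a maximal good ball. The sets $Z_y \cap B$, for $B \in \cB_y$, form a partition of $Z_y^0$. Put
$$
\Phi(y,B) = \int_{Z_y \cap B} \phi(y,x) \, d\mu_d(x)
$$
for $B \in \cB_y$, and $\Phi(y,B) = 0$ for the other balls.

For $B \in \cB_y$, each set $\Lambda_{y,x}$ is independent of $x \in Z_y \cap B$. It can therefore be defined from $y$ and $B$ by quantifying over $x$. By (ii), the equation of $Z_y$ is regular on $B$. So by Lemma \ref{hensel}, if $B$ has radius $\gamma$, the measure $\mu_d(Z_y \cap B)$ is $0$, $q^{-d\gamma}$ or $\infty$, according as the width is smaller than, equal to or larger than $d$. It follows that $\Phi$ is constructible.

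By maximality, $\Phi(y,B)$ vanishes when $B^{(s+1)}$ is good. Lemma \ref{sum}, with $r = k$ and $i = s+1$, now shows that
$$
\int_{Z_y^0} \phi \, d\mu_d = \sum_B \Phi(y,B)
$$
is constructible. \qed

\section{Rationality results}\label{rat}

\subsection{Counting residue classes}
The next theorem holds with arbitrary parameters and needs no finiteness assumption.

\begin{theorem}\label{count}
Let $X \subset Y \times K^m$ and $n_1, \ldots, n_m : Y \to \ZZ$ be definable. Let $N(y) \in \NN \cup \{\infty\}$ be the cardinality of the image of $X_y$ in $\prod_i K/\varpi^{n_i(y)}\cO$. Then $N$ is constructible.
\end{theorem}

\begin{proof}
We use induction on $m$. For $m = 0$, $N$ is the characteristic function of a definable set.

Let $m \geq 1$. For a ball $B$ of radius $n_1(y)$, let $\Phi(y,B)$ be the number of elements of the image whose first coordinate is $B$. For other balls put $\Phi(y,B) = 0$. Then $N(y) = \sum_B \Phi(y,B)$. The induction hypothesis, with parameters $(y,c,\gamma,\xi)$, shows that $\Phi$ is constructible.

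Let $U_y$ be the union of the balls with $\Phi(y,B) \neq 0$. These sets form a definable family. By Theorem \ref{QE}, there are a label $S$ and a definable map $a$ such that the condition $x \in U_y$ depends only on $y$ and $S_{a(y), \nabla_r x}$.

Suppose $S_{a(y)}$ is constant on $\nabla_r B^{(1)}$ for some $B$ with $\Phi(y,B) \neq 0$. Then $B^{(1)} \subset U_y$, and $N(y) = \infty$ because the residue field is infinite. The set of such $y$ is definable. On its complement we apply Lemma \ref{sum} with $i = 1$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}\label{end}
Apply Theorem \ref{count} with $Y = \NN$ and $n_i(n) = n+1$. By Theorem \ref{QE}, a definable subset of an auxiliary set is a finite disjoint union of products of a Presburger set with a set definable in the residue rings. Hence we have, in $[0,\infty]$,
\begin{equation}\label{Nn}
N_n = \sum_i c_i \, \card V_i \sum_{w \,:\, (n,w) \in \Pi_i} q^{w_1}.
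\end{equation}
Here the first sum is finite, the $c_i$ are positive rational numbers, the $\Pi_i \subset \NN \times \ZZ^{r_i}$ are non empty Presburger sets, and the $V_i$ are definable in the residue rings with $\sigma$. In setting (II), the $c_i$, the $\Pi_i$ and the formulas for the $V_i$ are independent of $L$. Since the residue field with $\sigma$ is $(\bar\FF_q, x \mapsto x^q)$, this proves the last assertion of Theorem \ref{B}.

A Presburger set is a finite disjoint union of sets $v_0 + \NN v_1 + \cdots + \NN v_t$ with $v_1, \ldots, v_t$ linearly independent \cite{GS}, \cite{ES}. So we may assume that each $\Pi_i$ has this form. Let $b_j \geq 0$ be the $n$-coordinate of $v_j$ and let $a_j$ be its $w_1$-coordinate.

Assume all the $N_n$ are finite. Then all the $V_i$ are finite. If $b_j = 0$ and $a_j \geq 0$ for some $j \geq 1$, the inner sum in \eqref{Nn} diverges for $n = b_0$. In that case $V_i$ is empty, and we discard the index $i$. For each remaining index,
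$$
\sum_{(n,w) \in \Pi_i} q^{w_1} T^n = \frac{q^{a_0} T^{b_0}}{\prod_{j=1}^t (1 - q^{a_j} T^{b_j})}.
$$
In setting (I) this proves Theorem \ref{A}.

In setting (II) it remains to express $\card V_i$ through correspondences. We use two facts about the theory ACFA of existentially closed difference fields. First, each of its theorems holds in $(\bar\FF_q, x \mapsto x^q)$ for all large $q$, see \cite{H}, \cite{V}. Second, modulo ACFA every formula in variables $\xi$ is equivalent to one of the form $\exists z \, \theta(\xi,z)$, where $\theta$ is quantifier free and has at most $t$ solutions $z$ for each $\xi$, for some fixed $t$ \cite[\S 1]{CH}.

Choose such a $\theta$ for $V_i$. Let $V_i^{[j]}$ be the set of tuples $(\xi, z_1, \ldots, z_j)$ in which $z_1, \ldots, z_j$ are distinct solutions of $\theta(\xi, z)$. As in \cite{K}, inclusion and exclusion gives
$$
\card V_i = \sum_{j=1}^t \frac{(-1)^{j+1}}{j!} \, \card V_i^{[j]} .
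$$
The set $V_i^{[j]}$ is defined by a condition $(v, \sigma v, \ldots, \sigma^r v) \in D$, where $D$ is a constructible subset of an affine space over $\ZZ$. Partition $D$ into locally closed affine subschemes, and let $C$ be their disjoint sum. Put $\alpha = (v_0, \ldots, v_{r-1})$ and $\beta = (v_1, \ldots, v_r)$. Then $V_i^{[j]}$ is in bijection with $\Fix_q(C)$. \qed

\begin{remark}
The proof allows $X$ to depend definably on $n$. So both theorems also hold for the number of all solutions modulo $\varpi^{n+1}$ of a system of difference equations, whether or not they lift. They hold as well for the number of classes meeting $X$ which are fixed by a given power of $\sigma$. This last number is finite for every $X \subset \cO^m$.
\end{remark}

\begin{remark}
Theorem \ref{A} extends to $\cO_{\breve L}$ for every finite extension $L$ of $\QQ_p$. Indeed, if $e$ is the ramification index of $L$, then
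$$
\varpi^n \cO_{\breve L} = \bigoplus_{0 \leq i < e} p^{\lceil (n-i)/e \rceil} W \varpi^i .
$$
In the coordinates given by the $\varpi^i$, the ring operations, $\sigma$ and the restricted power series are definable in setting (I). So Theorem \ref{count} and the argument of \ref{end} apply.
\end{remark}

\subsection{Infinite reductions}
The expansion $\sum [\xi_i] \varpi^i$ in Teichm\"uller digits identifies $(\cO/\varpi^n\cO)^m$ with $\bar\FF_q^{\,nm}$.

\begin{prop}\label{dim}
In setting {\rm (II)}, let $X \subset Y \times \cO^m$ and $n : Y \to \NN$ be definable, with all $X_y$ non empty. The image of $X_y$ modulo $\varpi^{n(y)}$ is Zariski constructible, and its dimension is a definable function of $y$. In particular, for $Y = \NN$ this dimension is given by one of finitely many Presburger functions, the choice depending only on $q$.
\end{prop}

\begin{proof}
Replace $X_y$ by $X_y + \varpi^{n(y)}\cO^m$, and apply Theorem \ref{QE}. Substitute for the coordinates their expansions with $n(y)$ digits. The digits of each $t_i$ are then polynomials in $p$-power roots of these digits. By noetherianity, $\ord t_i$ takes finitely many values. It follows that $\ord t_i$ and $\ac_1 t_i$ are Zariski constructible functions of the digits, and so the image is constructible.

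By the formula for the dimension of fibers, it suffices to treat the dimension when $m = 1$. The case $X_y = \cO$ is clear. Otherwise, let $U_\gamma$ be the set of maximal balls contained in $X_y$ which have radius $\gamma \geq 1$. The required dimension is the maximum of $n(y) - \gamma + \dim U_\gamma$, over those $\gamma$ with $U_\gamma \neq \emptyset$.

Call a ball in $\cO$ \emph{bad} if some $\rv_1 t_i$ is not constant on it. On any ball, write each non zero polynomial $t_i$ in the coordinates of the corresponding cube, and normalize it to have a non zero reduction $\bar t_i$. A bad subball of the next radius corresponds to a root of some $\bar t_i(\xi, \xi^q, \ldots, \xi^{q^r})$. This polynomial in $\xi$ is non zero once $p > \deg t_i$. Since a ball containing a bad ball is bad, there are finitely many bad balls of each radius.

For $B \in U_\gamma$ the ball $B^{(1)}$ is bad. So $\dim U_\gamma \leq 1$, with equality exactly when some ball of radius $\gamma - 1$ contains infinitely many members of $U_\gamma$. This is a definable condition, because a constructible set $V \subset \bar\FF_q$ is infinite if and only if $V - V = \bar\FF_q$. The last assertion follows from Theorem \ref{QE}.
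\end{proof}

\section{An example: Puiseux exponents on the line}\label{ex}

\subsection{}
Let $m \geq 2$ and $y(w) = \sum_{j > m} a_j w^j \in \ZZ[w]$. Assume that $m$ and the exponents occurring in $y$ have no common factor. Let $\beta_1 < \cdots < \beta_g$ be the characteristic exponents of the branch $(w^m, y(w))$, and put $e_0 = m$ and $e_i = \gcd(e_{i-1}, \beta_i)$. For an $m$-th root of unity $\zeta$, the order of $y(\zeta w) - y(w)$ in $w$ equals $\beta_i$ when $\zeta^{e_{i-1}} = 1$ and $\zeta^{e_i} \neq 1$.

Consider the definable subsets of the line
$$
Z := \bigl\{ u \in \varpi\cO \bigm| \sigma u = u + u^{1-m} y(u) \bigr\},
\qquad X := \{ u^m \mid u \in Z \}.
$$

\begin{prop}
Assume that $q \equiv 1 \bmod m$ and that $p$ divides none of the non zero $a_j$. Then the Poincar\'e series of $X$ is
$$
\frac{1}{1-T} + \frac{q-1}{1-qT} \biggl[ \frac{1}{m} \frac{T^m}{1-T^m}
+ \sum_{i=1}^g \Bigl( \frac{1}{e_i} - \frac{1}{e_{i-1}} \Bigr)
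\frac{q^{\beta_i - m} T^{\beta_i}}{1 - q^{\beta_i - m} T^{\beta_i}} \biggr].
$$
\end{prop}

\begin{proof}
Put $H(u) = \sigma u - u - u^{1-m} y(u)$. The equation $H = 0$ is regular on $\varpi\cO$, with $\lambda = 0$ and width $1$. The elements of $Z$ of order $> n/m$ contribute only the zero class modulo $\varpi^{n+1}$.

Fix $1 \leq k \leq n/m$ and put $\nu = n + 1 - (m-1)k$. By Lemma \ref{hensel}, the elements of $Z$ of order $k$ fall into $(q-1)q^{n-mk}$ classes modulo $\varpi^\nu$. Two such elements $u$ and $u'$ have the same $m$-th power modulo $\varpi^{n+1}$ if and only if $u' \equiv \zeta u \bmod \varpi^\nu$ for some $m$-th root of unity $\zeta$.

By the same lemma, the class of $\zeta u$ meets $Z$ if and only if $\ord H(\zeta u) \geq \nu$. Since $\sigma\zeta = \zeta$, we have
$$
H(\zeta u) = \zeta u^{1-m} \bigl( y(u) - y(\zeta u) \bigr).
$$
So the condition is $\zeta^{e_i} = 1$, where $i = i(n,k)$ is the number of characteristic exponents which are $\leq n/k$. These roots of unity act freely on the classes modulo $\varpi^\nu$. Therefore
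$$
N_n = 1 + \sum_{1 \leq k \leq n/m} \frac{(q-1)q^{n-mk}}{e_{i(n,k)}},
$$
and summing over $n$ gives the formula.
\end{proof}

\begin{remark}
This is the arithmetic Poincar\'e series of the branch $(w^m, y(w))$ at the origin, computed in \cite[\S 10]{DL}, with the Lefschetz motive replaced by $q$. Thus, once $\sigma$ is allowed, the characteristic exponents of a plane branch already appear in the poles attached to a subset of the line.
\end{remark}

\end{document}
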